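\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Plane gravitational waves with prescribed memory and their modal series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A plane gravitational wave scatters free particles by a symplectic matrix, its memory, and brings them to a certain number of focal points. Waves whose Rosen metric is asymptotically constant have been sought by modal series and by exactly solvable profiles. We show that the series proposed as vacuum waves without focal points contain a null shell of negative energy.

We then determine all the memories and numbers of focal points of linearly polarized vacuum waves. With two or more focal points only a parity rule applies, and the same is true for arbitrary polarization. With one focal point the memories are characterized by a sharp inequality, saturated only by squared Lorentzian pulses. Every other attainable memory is produced by a profile polynomial in one seed function. In particular, there are waves with any asymptotic displacements whose modal series converge faster than geometrically, and non-flat waves with no memory at all.
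\end{abstract}

\section{Introduction}
\label{sec1}

Focal points have been a source of difficulty since the first work on exact plane waves. Rosen found that the metric of such a wave must degenerate somewhere and took this as an argument against its existence \cite{Rosen}. The degeneracy was later recognized as a coordinate effect, caused by the focusing of free particles \cite{BPR,Penrose}. For linear polarization the metric functions obey two Sturm-Liouville equations with opposite potentials:
\begin{equation}
\label{SL}
\ddot p=H(u)\,p\;,\qquad \ddot q=-H(u)\,q\;.
\end{equation}
Acedo \cite{Acedo} looked for solutions which (i) are twice differentiable, (ii) have limits for $u\to\pm\infty$, (iii) have no zeros and (iv) have finite energy. He took $p=1+\epsilon h$, with the seed $h=1/(1+u^2)$ or $h=1/(1+\cosh u)$, and expanded $q$ in powers of $h$. These modal series converge algebraically at $u=0$. However, (iii) contradicts the focusing theorem, and we will see that the field equations fail precisely at $u=0$. The question is then how few focal points suffice, and which asymptotic behaviours go with each number of them.

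More recently, condition (ii) has been studied under the name of displacement memory. It is met at special amplitudes of suitable profiles \cite{ZH,BAU}, usually in one transverse direction only, although the odd Scarf profile achieves it in both \cite{ZSH}. Balog et al.\ \cite{Balog} have given, for each $m,n\ge1$, an explicit wave for which $p$ and $q$ have finite limits and $m$ and $n$ zeros. Up to time reversal, those limits are fixed by $m$ and $n$. Harte et al.\ \cite{Harte} described the general scattering by four memory tensors, raised the question of which tensors are possible, and derived the symplectic constraints. The closest existence result that we know comes from accelerator optics, where Eq.\ (\ref{SL}) describes quadrupole lenses: Balandin and Orlov \cite{BO} proved that any uncoupled transfer matrix is a product of thin lenses and drifts. Their profiles are impulsive, and the number of focal points is not prescribed.

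In this paper we solve the problem completely for linear polarization, and for arbitrary polarization when there are at least two focal points. We borrow three known tools: Niederer's transformation, used for the squared Lorentzian pulse by Andrzejewski and Prencel \cite{AP}; the approximation of null dust by high-frequency waves \cite{Burnett}; and the first-variation and fixed-point arguments of control theory \cite{AS}, familiar for the Jacobi equation from Franks' lemma \cite{Lazrag}.

Section \ref{sec2} sets up the problem and states the classification. The inequalities are proved in Section \ref{sec3}. In Section \ref{sec4} we show how to exchange null dust for vacuum without changing the memory, and in Section \ref{sec5} we construct the waves. Their modal series and energy are the subject of Section \ref{sec6}, and Section \ref{sec7} contains the conclusions.

\section{Memory and focal points of a plane wave}
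\label{sec2}

In Brinkmann coordinates and geometric units the metric is
\begin{equation}
ds^2=2\,du\,dV+x\cdot K(u)x\;du^2+dx\cdot dx\;,\qquad x\in\mathbb R^2\;,
\end{equation}
with $K$ symmetric. As $R_{uu}=-\tr K$, vacuum means $\tr K=0$. Linear polarization means $K=\diag(H_1,H_2)$, with $H_1=-H_2=H$ in vacuum. We assume that
\begin{equation}
\label{norm}
\|K\|=\int_{-\infty}^\infty(1+u^2)\,|K(u)|\,du<\infty\;,
\end{equation}
which is the condition for asymptotically free motion \cite{ZC}. The substitution $u=-\cot\theta$, $X=x\sin\theta$ turns the geodesic equation $\ddot x=Kx$ into a regular problem:
\begin{equation}
\label{theta}
X''=(W-1)X\;,\qquad W=(1+u^2)^2K\in L^1(0,\pi)\;.
\end{equation}
Hence $x=x_\pm+v_\pm u+o(1)$ for $u\to\pm\infty$, where $(x_-,v_-)=(X'(0),-X(0))$ and $(x_+,v_+)=(-X'(\pi),X(\pi))$. The memory is the matrix $S\in Sp(4,\mathbb R)$ defined by
\begin{equation}
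\begin{pmatrix}x_+\\ v_+\end{pmatrix}=S\begin{pmatrix}x_-\\ v_-\end{pmatrix},\qquad
S=\begin{pmatrix}a&b\\ c&d\end{pmatrix}.
\end{equation}
The blocks of $S-1$ are the memory tensors of \cite{Harte}. For linear polarization $S$ splits into $S_1,S_2\in SL(2,\mathbb R)$, with entries $a_i,b_i,c_i,d_i$. We write $T(s)=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$. A translation of the profile conjugates $S$ by some $T(\tau)$, and the dilation $K\to L^{-2}K(u/L)$ changes $(b,c)$ into $(Lb,c/L)$.

Let $E$ be the matrix solution with $E(-\infty)=1$, so that $E^TE$ is the transverse Rosen metric. The focal points are the zeros of $\det E$, and $\mu$ is their number with multiplicity. For linear polarization $E=\diag(p,q)$ and $\mu=m+n$, where $m$ and $n$ count the zeros of $p$ and $q$. Because $S$ is symplectic, $a$ maps $\ker c$ injectively into the orthogonal complement of the range of $c$. So $\det E$ and $\det(a+uc)$ have the same leading term, and for large $u$
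\begin{equation}
\label{parity}
(-1)^\mu\det(a+uc)>0\;.
\end{equation}
For linear polarization this holds for each factor: $(-1)^m(a_1+uc_1)>0$ and $(-1)^n(a_2+uc_2)>0$. Data $(S,\mu)$ or $(S_1,m;S_2,n)$ obeying these parity rules will be called \emph{compatible}.

We use the following classical facts \cite{Duistermaat,RS}. The number $\mu$ is the Morse index of the action $\int(|\dot x|^2+x\cdot Kx)\,du$ on functions with $\dot x\in L^2$. It is also determined, as a Maslov index, by the homotopy class of the path of transfer matrices, that is, by the lift $\widetilde S$ of $S$ to the universal covering group.

If the transfer matrix $M$ of an interval has an invertible block $M_{12}$, the action of the solution with end values $\xi,\zeta$ is the \emph{boundary form}
\begin{equation}
\label{form}
\xi\cdot\alpha\xi-2\,\xi\cdot\beta\zeta+\zeta\cdot\gamma\zeta\;,\qquad
\beta=M_{12}^{-1},\quad\alpha=\beta M_{11},\quad\gamma=M_{22}\beta\;,
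\end{equation}
which determines $M$. To join intervals one adds their forms and takes the stationary value with respect to the values at the junctions. The Dirichlet index of the union is the sum of those of the pieces, plus the number of negative eigenvalues of the junction block. For a scalar equation (\ref{theta}) on $[0,\pi]$ we have $\alpha=-d/c$, $\beta=1/c$ and $\gamma=-a/c$.

Let us recall why $\mu=0$ is excluded. Where $\det E>0$, the function $r=\sqrt{\det E}$ satisfies Raychaudhuri's equation
\begin{equation}
\label{Ray}
\ddot r=\tfrac12\left(\tr K-\tr Z^2\right)r\;,
\end{equation}
where $Z$ is the trace-free part of the symmetric matrix $\dot EE^{-1}$. In vacuum $r$ is concave. If it is positive on the whole line it is constant, so that $\dot E=0$ and $K=0$.

The series of \cite{Acedo} solve the vacuum equation for $u\ne0$, and $\dot r\to0$ at both infinities. If $p,q>0$ and $\epsilon\neq0$, integration of Eq.\ (\ref{Ray}) over the two half-lines shows that $\dot r$ jumps upwards at the origin. Consequently,
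\begin{equation}
\label{shell}
R_{uu}=-\frac{\delta(u)}{2r(0)}\int_{-\infty}^{\infty}\left(\frac{\dot p}{p}-\frac{\dot q}{q}\right)^2r\,du\;.
\end{equation}
So $q$ has a corner, and the space-time contains a null shell of negative energy.

The Lorentzian nevertheless has a distinguished role. Consider the pulses \cite{AP}
\begin{equation}
\label{Lor}
H(u)=-\frac{\kappa L^2}{\left(L^2+(u-\tau)^2\right)^2}\;,\qquad k_1=\sqrt{1+\kappa}\;,\quad k_2=\sqrt{1-\kappa}\;,
\end{equation}
where the $k_i$ may be imaginary. For $L=1$, $\tau=0$, Eq.\ (\ref{theta}) becomes $X''=-k_i^2X$. Therefore
\begin{equation}
\label{LorS}
\tr S_i=-2\cos\pi k_i\;,\qquad c_i=\frac{\sin\pi k_i}{k_iL}\;,
\end{equation}
and $(m,n)=(1,0)$ exactly when $0<\kappa\le3$. For arbitrary $S_1,S_2$ we now define, with the same $k_i(\kappa)$,
\begin{equation}
\label{Sigma}
\Sigma(\kappa)=\sigma_1+\sigma_2\;,\qquad \sigma_i=\frac{\tr S_i+2\cos\pi k_i}{c_i}\;.
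\end{equation}
If $c_i=0$ we set $\sigma_i=b_i/a_i$ when the numerator also vanishes, and $\sigma_i=+\infty$ otherwise. Translations leave $\Sigma$ unchanged and dilations multiply it by $L$.

Our main result consists of the following statements.
\begin{enumerate}
\item[(I)] All compatible data $(S_1,m;S_2,n)$ with $m+n\ge2$ belong to a linearly polarized vacuum wave. All compatible data $(S,\mu)$ with $S\in Sp(4,\mathbb R)$ and $\mu\ge2$ belong to a vacuum wave.
\item[(II)] Compatible data with $(m,n)=(1,0)$ belong to a linearly polarized vacuum wave if and only if either
\begin{equation}
\label{main}
\Sigma(\kappa)>0\quad\mbox{for all }0\le\kappa\le3\;,
\end{equation}
or they are the data of a pulse (\ref{Lor}). These pulses are the only such waves for which $\Sigma$ has a zero in $[0,3]$. The case $(0,1)$ follows by exchanging the axes.
\item[(III)] In (I), and in (II) under Eq.\ (\ref{main}), the profile can be chosen in any linear space of vacuum profiles which is dense, for the norm (\ref{norm}), in the polarization class considered. Smooth sandwich waves are an example.
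\item[(IV)] The threshold in (I) is optimal for arbitrary polarization too. A vacuum wave with $\mu=1$ and $c$ invertible satisfies $\tr\left(c^{-1}(a+d)\right)\ge-2|c^{-1}|$, where $|\cdot|$ is the operator norm.
\end{enumerate}

\section{The Lorentzian bound for one focal point}
\label{sec3}

We begin with a scalar equation $X''=UX$ on $[0,\ell]$ which is disconjugate, meaning that the solution vanishing at one end has no other zero in the closed interval. We claim that, for every real or imaginary $k$,
\begin{equation}
\label{basic}
\alpha+\gamma-2\beta\cos k\ell\le k^2\ell+\int_0^\ell U\,d\theta\;.
\end{equation}
For real $k$ we use that solutions minimize the action, and add the inequalities given by the trial functions $\cos k\theta$ and $\sin k\theta$. For $k=i\omega$ we take the solution with end values $1$ and $e^{\omega\ell}$, which is positive, and put $w=X'/X$. Then $\int w=\omega\ell$, and the Cauchy-Schwarz inequality gives
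\[
\int_0^\ell U=w(\ell)-w(0)+\int_0^\ell w^2\ge(\gamma-\beta e^{-\omega\ell})+(\alpha-\beta e^{\omega\ell})+\omega^2\ell\;.
\]

Now take a vacuum wave with $(m,n)=(1,0)$ and $c_1<0<c_2$. The equation for $q$ is disconjugate on $[0,\pi]$. Writing $W=(1+u^2)^2H$, Eq.\ (\ref{basic}) yields
\begin{equation}
\label{ineq2}
-\sigma_2\le\pi k_2^2-\pi-\int_0^\pi W\,d\theta\;.
\end{equation}
The equation for $p$ is not disconjugate, so we cut it at a balanced point. Let $u_0$ be the zero of $p$, and let $\bar p$ be the solution with $\bar p(+\infty)=1$. The ratio $\bar p/p$ has derivative $|c_1|/p^2$. It increases from $-\infty$ to $+\infty$ on $(-\infty,u_0)$ and from $-\infty$ to $0$ on $(u_0,\infty)$. Hence there is a point $u_*<u_0$ with $\bar p(u_*)=p(u_*)$, and we have $p>0$ for $u\le u_*$ and $\bar p>0$ for $u\ge u_*$. We translate $u_*$ to the origin.

The intervals $[0,\pi/2]$ and $[\pi/2,\pi]$ are then disconjugate. Their boundary forms, labelled $-$ and $+$, have the same coefficient $\beta=1/p(0)$. The junction coefficient is $\gamma_-+\alpha_+=(\dot p-\dot{\bar p})(0)/p(0)=c_1\beta^2$. Eliminating the junction value gives $\alpha_-+\gamma_+=(2-\tr S_1)/c_1$. Adding Eq.\ (\ref{basic}) for the two halves we obtain
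\begin{equation}
\label{ineq1}
\frac{2-\tr S_1}{c_1}+c_1\beta^2-4\beta\cos\frac{\pi k_1}{2}\le\pi k_1^2-\pi+\int_0^\pi W\,d\theta\;.
\end{equation}
For $0<\kappa\le3$ the cosine is negative. A dilation fixes $\beta$ and rescales $c_1$, so we may assume from the start that $c_1\beta=2\cos(\pi k_1/2)$. The left side of Eq.\ (\ref{ineq1}) is then $-\sigma_1$. As $k_1^2+k_2^2=2$, the right sides of Eqs.\ (\ref{ineq2}) and (\ref{ineq1}) cancel. Including $\kappa=0$ by continuity, we have proved that
\begin{equation}
\label{weak}
\Sigma(\kappa)\ge0\quad\mbox{for }0\le\kappa\le3\;,\quad\mbox{if }c_1c_2\ne0\;.
\end{equation}

To treat equality and the cases $c_i=0$ we need the first variation of the memory. By variation of constants, every linear functional of $S^{-1}\delta S$ has the form
\begin{equation}
\label{var}
\int\tr(f\,\delta K)\,du\;,\qquad f=\sum_{A,B}C_{AB}\,x_Ax_B^T\;,
\end{equation}
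where the $x_A$ are a basis of solutions and $C$ is a constant symmetric matrix. For linear polarization this is $\int(f_1\delta H_1+f_2\delta H_2)\,du$. Here $f_i$ is a quadratic form in two independent solutions of the $i$-th equation, and it vanishes identically only if its coefficients do. If $e_i$ is the same form in the derivatives of the solutions, then
\begin{equation}
\label{fe}
\ddot f_i=2e_i+2H_if_i\;,\qquad \dot e_i=H_i\dot f_i\;.
\end{equation}

Suppose that $H\mapsto(S_1,S_2)$ is not a submersion at some $H\ne0$. Then a nonzero functional has $f_1=f_2=f$. The sum of Eqs.\ (\ref{fe}) over $i$ shows that $\ddot f=e_1+e_2$ is constant. Their difference shows that $\Delta=(e_1-e_2)/2$ satisfies $\Delta=-Hf$ and $\dot\Delta=H\dot f$, so $f\Delta$ is constant. Thus
\begin{equation}
\label{sing}
Hf^2=\mbox{const}\;,\qquad f\mbox{ a polynomial of degree at most }2\;.
\end{equation}
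By Eq.\ (\ref{norm}), $f$ has degree two and no real root. So $H$ is a pulse (\ref{Lor}).

For any other wave with $(m,n)=(1,0)$, all nearby lifted memories are therefore attained. Suppose that $\Sigma(\kappa)\le0$ for some $\kappa\in[0,3]$. Replacing $S_1$ by $T(-s)S_1$, with $s>0$ small, makes $\Sigma(\kappa)$ negative. If $c_1=0$, the finiteness of $\sigma_1$ forces $a_1=d_1=-1$ and $\kappa=3$. If $c_2=0$, that of $\sigma_2$ forces $a_2=d_2=1$ and $\kappa=0$. In either case we give $c_i$ a small value with the sign of $a_i$ and put $d_i=(1+b_ic_i)/a_i$. This preserves $\sigma_i$ and the number of zeros. The resulting data contradict Eq.\ (\ref{weak}). Together with Eq.\ (\ref{LorS}), this proves the necessity and the equality statement in (II).

A similar balancing proves (IV). Let $F$ be the matrix solution equal to $u+o(1)$ at $-\infty$, and let $\bar E,\bar F$ be the analogues of $E,F$ at $+\infty$. Then $E=\bar Ea+\bar Fc$ and $\bar E=Ed^T-Fc^T$. Since the Morse index is one, $\det E$ and $\det\bar E$ have one simple zero each, $u_0$ and $u_1$.

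For $u<u_0$, Eq.\ (\ref{Ray}) gives $\det E\le1$. The symmetric matrix $\Gamma=E^{-1}F$ equals $u+o(1)$ at $-\infty$, and $\dot\Gamma=(E^TE)^{-1}$ has trace at least $2$. So $\tr\Gamma\ge2u$ there. Likewise $\bar\Gamma=\bar E^{-1}\bar F$ has $\tr\bar\Gamma\le2u$ for $u>u_1$. Put
\[
\Theta=c^{-1}d-\Gamma=E^{-1}\bar Ec^{-T}\;,\qquad\bar\Theta=ac^{-1}+\bar\Gamma=c^{-T}\Theta^{-1}c^{-1}\;.
\]
The matrix $\Theta$ decreases from $+\infty$ and becomes unbounded at $u_0$. Hence $u_1<u_0$, and on $(u_1,u_0)$ both matrices have signature $(1,1)$. Call their negative eigenvalues $-t$ and $-\bar t$. At $u_1$ we have $t\to0$ and $\bar t\to\infty$, while at $u_0$ we have $t\to\infty$ with $\bar t$ bounded. So $t=\bar t$ at some point, and there
\[
\tr\left(c^{-1}(a+d)\right)\ge\tr\Theta+\tr\bar\Theta\ge-2t\;.
\]
Let $\xi,\zeta$ be the corresponding unit eigenvectors. In the Lorentzian form $\Theta^{-1}$ the vectors $\xi$ and $c^{-1}\zeta$ have squares $-1/t$ and $-t$. The reverse Cauchy-Schwarz inequality gives $t\le|\xi\cdot c^{-1}\zeta|\le|c^{-1}|$, which proves the bound. It is violated by the compatible data $(T(-s)S,1)$ for large $s$.

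\section{Exact replacement of null dust by vacuum}
\label{sec4}

The constructions are easier if positive energy is allowed at first. We call $W$ \emph{admissible} if it is an integrable symmetric matrix plus finitely many Dirac impulses on $[0,\pi]$, with $\tr W\le0$. Impulses at the end points are permitted. One of strength $-s$ at $\theta=\pi$, or at $\theta=0$, multiplies $S$ by $T(s)$ on the left, or on the right, and leaves the focal points unchanged. For linear polarization all matrices are diagonal and the group is $SL(2,\mathbb R)^2$.

The first variations $S^{-1}\delta S$ in the directions $W_*-W$, with $W_*$ admissible, form a convex subset of the Lie algebra. We call $W$ \emph{regular} if zero is an interior point of this set. We shall prove that \emph{the memory and the numbers of focal points of a regular admissible profile are exactly those of a vacuum profile in any given dense linear space}.

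Choose admissible profiles whose variations are the vertices of a simplex containing a ball $|t|\le\varepsilon$. Barycentric coordinates give an affine admissible family $W_t$ with variation $t$. For $0<\lambda<1$ the profiles $W+\lambda(W_t-W)$ are admissible, and their lifted memories $\widetilde S_t$ satisfy
\begin{equation}
\label{Phi}
\Phi(t)=\log\left(\widetilde S^{-1}\widetilde S_t\right)=\lambda t+O(\lambda^2)\;.
\end{equation}
Fix $\lambda$ so that $|\Phi(t)-\lambda t|<\lambda\varepsilon/2$ on the ball. It is enough to find a continuous family of vacuum profiles in the given space whose map $\widehat\Phi$ satisfies $|\widehat\Phi-\Phi|<\lambda\varepsilon/2$. Indeed, $t\mapsto t-\widehat\Phi(t)/\lambda$ then maps the ball into itself. At a Brouwer fixed point $\widehat\Phi=0$, so the lifted memory is $\widetilde S$.

For any profile let $\Psi$ be the primitive of $W$ and $Y=X'-\Psi X$. Equation (\ref{theta}) becomes
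\begin{equation}
\label{system}
X'=\Psi X+Y\;,\qquad Y'=-(1+\Psi^2)X-\Psi Y\;,
\end{equation}
and $X'$ is recovered at the end by a shear involving only the total mass of $W$. Solutions of such a system converge uniformly if the coefficients stay bounded and their primitives converge uniformly, as follows from an integration by parts and Gronwall's inequality. The lifted memories then converge as well. We approximate the family in three steps, each uniform in $t$.

First we compress the profile slightly towards $\theta=\pi/2$ and convolve it with a narrow positive mollifier. This linear operation preserves admissibility and total mass, and $\Psi$ converges boundedly almost everywhere. So we may assume $W=W_0-\rho\,1$, where $W_0$ is trace-free, $\rho\ge0$, and both are smooth with compact support in $(0,\pi)$.

Next we replace $W$ by the smooth vacuum profile
\begin{equation}
W_0+\psi_j'\,\diag(1,-1)\;,\qquad\psi_j=\left(\sqrt{2\rho+j^{-2}}-j^{-1}\right)\cos j\theta\;.
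\end{equation}
If $\Psi_0$ is the primitive of $W_0$, then $\Psi\to\Psi_0$ and $\Psi^2\to\Psi_0^2+\rho$ in the above sense as $j\to\infty$. The limit of Eq.\ (\ref{system}) is equivalent to $X''=(W_0-\rho-1)X$, as required.

Finally, for fixed large $j$, we have a continuous family in $L^1$ over a compact ball. A partition of unity in $t$ approximates it uniformly by a continuous family in the given dense space. This completes the proof.

\section{Construction of waves with prescribed memory}
\label{sec5}

By the previous section, (I), (III) and the sufficiency in (II) will follow if we find regular admissible profiles with the given data.

We start with $\mu\ge2$. For a profile supported in $[-N,N]$ with memory $S$, the transfer matrix of that interval is $T(N)ST(N)$, and the action of a solution is
\begin{equation}
\label{LN}
N\left(|v_+|^2+|v_-|^2\right)+x_+\cdot v_+-x_-\cdot v_-\;.
\end{equation}
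As $S$ is symplectic, the solutions with $v_+=v_-=0$ lie in the radical of this quadratic form. On the quotient by them it is positive definite for all large $N$, depending only on $S$. We fix such an $N$. On this and any larger symmetric interval the Dirichlet problem is then nondegenerate and the boundary form is nonnegative. The outer half-lines have index zero and zero boundary form. Hence the number of focal points of any profile with memory $S$, supported in such an interval, equals its Dirichlet index there.

Let $\alpha_\eta,\beta_\eta,\gamma_\eta$ be the boundary form which $S$ prescribes on $[-N-\eta,N+\eta]$. It is continuous at $\eta=0$. Let $R_\pm$ be reflections of the plane, so that $R_\pm^2=1$ and $\tr R_\pm=0$. For $\lambda>0$ and small $\eta>0$ define
\begin{equation}
\label{D}
D=\frac1\eta\begin{pmatrix}\lambda R_-&\eta\beta_\eta\\ \eta\beta_\eta^T&\lambda R_+\end{pmatrix}^{-1}
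=\begin{pmatrix}D_-&-B_\eta\\ -B_\eta^T&D_+\end{pmatrix}.
\end{equation}
As $\eta\to0$ we have $D_\pm=R_\pm/(\lambda\eta)+O(\eta)$ and $B_\eta^{-1}\to B_0^{-1}=\lambda^2R_+\beta_0^{-1}R_-$.

For arbitrary polarization take any $\mu\ge2$ with $(-1)^\mu\det\beta_0>0$, and put $(m',n')=(\mu-2,0)$. By the singular value decomposition we can choose $R_\pm$ so that $B_0^{-1}$ is diagonal, with signs $(-1)^{m'}$ and $(-1)^{n'}$. For linear polarization take any $(m,n)$ with $m+n\ge2$ such that the entries of $\beta_0$ have signs $(-1)^m$ and $(-1)^n$. Remove two units from $(m,n)$ to obtain $(m',n')$ with $m',n'\ge0$. Let $R_-$ and $R_+$ be diagonal, each with its entry $-1$ in the position of one removed unit. Again $B_0^{-1}$ has signs $(-1)^{m'}$ and $(-1)^{n'}$.

On $[-N,N]$ consider $K=-\diag(\nu_1,\nu_2w(u))$, with $w$ smooth, positive and nonconstant. Just below the $(m'+1)$-th Dirichlet eigenvalue of $\nu_1$, the first equation has index $m'$, and its $M_{12}$ takes all small values of sign $(-1)^{m'}$. The same holds for $\nu_2$ and $n'$. We can therefore fix a small $\lambda$ and $\nu_1,\nu_2>0$ such that $M_{12}=B_0^{-1}$, with indices $(m',n')$.

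At this profile the map $K\mapsto M$ is a submersion. To see it, suppose that $f$ in Eq.\ (\ref{var}) vanishes on the interval. Its diagonal entries force the diagonal blocks of $C$ to vanish. A nonzero off-diagonal block would make a ratio of independent solutions of the first equation equal to such a ratio for the second. The Schwarzian derivatives of these ratios are $2\nu_1$ and $2\nu_2w$, which differ. So $C=0$. By the inverse function theorem, for small $\eta$ there is a nearby smooth profile with $M_{12}=B_\eta^{-1}$. It has negative trace, the same index and the same submersion property, and its boundary form stays bounded as $\eta\to0$. For linear polarization we apply the theorem within diagonal profiles.

We add impulses at $\pm N$ to change this boundary form into $D-\eta^{-1}$. Their traces are $-2/\eta+O(1)$, so they are admissible. We then attach a flat interval of length $\eta$ on each side. With outer values $z$ and junction values $y$, the total form is $\eta^{-1}(|z|^2-2z\cdot y)+y\cdot Dy$. Eliminating $y$ leaves
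\begin{equation}
\frac1\eta-\frac{D^{-1}}{\eta^2}=\begin{pmatrix}(1-\lambda R_-)/\eta&-\beta_\eta\\ -\beta_\eta^T&(1-\lambda R_+)/\eta\end{pmatrix}.
\end{equation}
Two more impulses, at $\pm(N+\eta)$, change the diagonal blocks into $\alpha_\eta$ and $\gamma_\eta$. Their traces are again $-2/\eta+O(1)$.

The resulting admissible profile has memory $S$. It is regular, because all small variations on $(-N,N)$ are admissible. The junction block $D$ supplies the two missing units of index, so the number of focal points is $\mu$, or $(m,n)$. As $S$ determines the parities by Eq.\ (\ref{parity}), the values so obtained are exactly the compatible ones. This proves (I) and the corresponding part of (III).

We turn to compatible data with $(m,n)=(1,0)$ satisfying Eq.\ (\ref{main}). We look for an admissible base profile $(H_1^0,H_2^0)$, with the same numbers of zeros, such that
\begin{equation}
\label{ends}
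S_i=T(s_i)\,S_i^0\,T(t_i)\;,\qquad s:=s_1+s_2+t_1+t_2>0\;.
\end{equation}
A translation of the base adds a constant to both $s_i$ and subtracts it from both $t_i$. We can thus arrange $s_1+s_2=t_1+t_2=s/2$, and the factors $T$ are then produced by admissible end-point impulses.

If $c_i=c_i^0\ne0$, the factorization exists, with $s_i+t_i=(\tr S_i-\tr S_i^0)/c_i$. If $c_i=c_i^0=0$ and $a_i=a_i^0$, it only requires
\begin{equation}
\label{bline}
b_i=b_i^0+s_i/a_i+t_ia_i\;.
\end{equation}
Compatibility gives $c_1\le0\le c_2$, and there are three cases.
\begin{enumerate}
\item[(a)] Suppose that $c_1<0$, and that either $0<c_2\le|c_1|$, or $c_2=0$ and $a_2=1$. We take $H_i^0=c_i\delta(u)$. Then $s=\Sigma(0)>0$.
\item[(b)] Suppose that $c_2>|c_1|>0$. The ratio $c_2/|c_1|$ in Eq.\ (\ref{LorS}) tends to $1$ as $\kappa\to0$ and to $\infty$ as $\kappa\to3$. So some pulse (\ref{Lor}) has the given $c_1$ and $c_2$, and with this base $s=\Sigma(\kappa)>0$. If instead $c_2>0$, $c_1=0$ and $a_1=-1$, the same choice works with $\kappa=3$, for which $S_1^0=-1$.
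\item[(c)] In the remaining cases we take $H_i^0=c_i\delta(u)$ if $c_i\ne0$. If $c_i=0$ we let the metric function pass linearly from $1$ to $a_i$ over a length $\ell_i$, by means of two impulses $(a_i-1)/\ell_i$ and $(a_i^{-1}-1)/\ell_i$. For $i=1$ both are less than $-1/\ell_1$, and we put the first at the origin. For $i=2$ at most one is positive, and we put that one at the origin. The base is admissible for small $\ell_1$ if $c_2>0$, and for large $\ell_2$ if $c_2=0$. If some $i$ has $c_i=0$ and $a_i^2\ne1$, then $s_i+t_i$ takes all real values on the line (\ref{bline}), and we can make $s>0$. Otherwise $c_1=c_2=0$, $a_1=-1$ and $a_2=1$. Then $H_2^0=0$ and $b_1^0=2\ell_1$, so $s=2\ell_1-b_1+b_2$ is positive for large $\ell_1$.
\end{enumerate}

It remains to check regularity. If it failed, a nonzero functional (\ref{var}) would be nonpositive on every direction $W_*-W$. Taking $W_*=0$ and $W_*=2W$, we see that it vanishes on $W$ and is nonpositive on all admissible profiles. Therefore $f_1=f_2=f\ge0$, and $f/(1+u^2)$ vanishes at every impulse of negative trace, including those at infinity.

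At a finite impulse of strengths $(w_1,w_2)\ne(0,0)$, the derivative $\dot f_i$ jumps by $2w_if$. Hence $(w_1-w_2)f=0$. We also have $(w_1+w_2)f=0$, so $f=0$ there. Then $\dot f=0$ because $f\ge0$, and the $e_i$ do not jump. Between impulses our bases are vacuum profiles, so Eq.\ (\ref{sing}) holds with a single polynomial $f$ on the whole line. Being nonnegative, nonzero and $o(u^2)$, it is a positive constant. There can then be no finite impulse, and Eqs.\ (\ref{sing}) and (\ref{norm}) give $H=0$. None of our bases is flat, so the profiles are regular. This completes the proof of (II) and (III).

\section{Convergence of the modal series and energy content}
\label{sec6}

We apply (III) to the hyperbolic seed of \cite{Acedo} and its primitive:
\begin{equation}
g=\tanh\frac u2\;,\qquad h=\dot g=\frac1{1+\cosh u}=\frac{1-g^2}{2}\;.
\end{equation}
The profiles $H=hP(g)$, with $P=\sum_lP_lg^l$ a polynomial, are dense for the norm (\ref{norm}). Indeed, if $H$ is continuous with compact support, $H/h$ is a continuous function of $g\in[-1,1]$ and Weierstrass's theorem applies. The same holds entry by entry for arbitrary polarization. So all the data in (III) are produced by profiles polynomial in $g$.

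Condition (ii) means $c_1=c_2=0$. In that case $\Sigma\equiv+\infty$ on $[0,3]$ for $(m,n)=(1,0)$, because $\sigma_1$ can be finite only at $\kappa=3$ and $\sigma_2$ only at $\kappa=0$. We conclude that \emph{for every $(m,n)\ne(0,0)$ and all numbers $p_\infty,q_\infty$ with $(-1)^mp_\infty>0$ and $(-1)^nq_\infty>0$, there is a vacuum wave $H=hP(g)$ in which $(p,q)$ goes from $(1,1)$ to $(p_\infty,q_\infty)$ with exactly $m$ and $n$ zeros}. The coefficients $b_1$ and $b_2$ can be prescribed as well.

For these waves Eq.\ (\ref{SL}) takes the form
\begin{equation}
\label{Leg}
\frac{d}{dg}\left[(1-g^2)\frac{dp}{dg}\right]=2P(g)\,p\;,
\end{equation}
and the coefficients of the modal series $p=\sum_jA_jg^j$ obey the finite recurrence
\begin{equation}
(j+1)(j+2)A_{j+2}=j(j+1)A_j+2\sum_{l\le j}P_lA_{j-l}\;.
\end{equation}
For $q$ we replace $P$ by $-P$. The only finite singular points of Eq.\ (\ref{Leg}) are $g=\pm1$. They are regular, with double exponent zero, so a solution is either analytic or logarithmically unbounded at each of them. As $p$ and $q$ are bounded, they are entire functions of $g$, and
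\begin{equation}
\lim_{j\to\infty}|A_j|^{1/j}=0\;.
\end{equation}
Since $d/du=h\,d/dg$, the series and all their termwise derivatives converge uniformly on the whole line, faster than any geometric series. The field equations hold everywhere and the curvature decays exponentially.

Finally, by Eq.\ (\ref{SL}) the pseudotensor used in \cite{Acedo} is a total derivative:
\begin{equation}
t^{00}=-\frac1{8\pi}\left(\dot p^2q^2+p^2\dot q^2+4p\dot p\,q\dot q\right)=-\frac1{16\pi}\frac{d^2}{du^2}\left(p^2q^2\right)\;.
\end{equation}
For our waves it decays exponentially, so condition (iv) holds. The integral of this coordinate-dependent quantity is zero. The positive total reported in \cite{Acedo} is the jump of $(16\pi)^{-1}d(p^2q^2)/du$ across the shell (\ref{shell}).

\section{Conclusions}
\label{sec7}

We have classified the memories of linearly polarized vacuum plane waves together with their numbers of focal points. Conditions (i), (ii) and (iv) can be met by rapidly convergent modal series with a single focal point, which is the least number possible. The displacements are not quantized: their magnitudes are arbitrary for every $(m,n)\ne(0,0)$, including the pairs $(m,0)$ and $(0,n)$ that the family of \cite{Balog} does not cover.

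Statement (I) also answers the question of \cite{Harte}: the symplectic relations are the only constraints on the memory tensors of smooth vacuum sandwich waves. Taking $S=1$ and $(m,n)=(2,0)$ gives a non-flat wave for which all four tensors vanish. By the parity rule and Eq.\ (\ref{Ray}), fewer than two focal points cannot achieve this.

Two problems remain open. Our existence proof uses a fixed point and gives no bound on the degree of $P$. For one focal point and varying polarization we have only the necessary condition (IV), and the exact analogue of Eq.\ (\ref{main}) has still to be found.

\end{document}
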